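\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\renewcommand{\k}{{\Bbbk}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\fl}{{\mathfrak{l}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\fa}{{\mathfrak{a}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cW}{{\mathcal{W}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\sC}{{\mathsf{C}}}
\newcommand{\sH}{{\mathsf{H}}}
\newcommand{\sT}{{\mathsf{T}}}
\newcommand{\sW}{{\mathsf{W}}}
\newcommand{\GF}{{\textup{GF}}}
\newcommand{\DR}{{\textup{dR}}}
\newcommand{\fin}{{\textup{fin}}}
\newcommand{\Sp}{{\textup{Sp}}}
\newcommand{\ev}{{\textup{ev}}}
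\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cohomology of vector fields on smooth affine varieties]{Ordinary and Gelfand-Fuks cohomology of vector fields on smooth affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56; Secondary 17B66}

\begin{document}

\begin{abstract}
Billig and Dykes computed the algebraic Gelfand-Fuks cohomology of vector fields with coefficients in tensor modules, for affine varieties with uniformizing parameters. We remove the restrictions on both the variety and the cochains. On an arbitrary smooth affine variety, we express Gelfand-Fuks cohomology of a tensor module through the de Rham cohomology of the frame bundle. For every differentiable $AV$-module, we then obtain the ordinary Lie algebra cohomology by tensoring the Gelfand-Fuks complex, over the de Rham algebra, with one explicit algebra that does not depend on the module. It follows that Gelfand-Fuks cohomology always embeds into ordinary cohomology, and we find the first degree in which they differ. We give formulas for tori, affine algebraic groups, and Krichever-Novikov algebras of any genus.
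\end{abstract}

\maketitle

\section{Introduction}

Two cohomology theories for vector fields on a $\mathcal{C}^\infty$ manifold originate in the work of Gelfand and Fuks \cite{GF1}: the continuous cohomology and the more accessible diagonal cohomology. With coefficients in tensor fields, the diagonal cohomology is governed by the frame bundle, see Losik \cite{Losik} and \cite[Section 2.4]{Fuks}. The continuous cohomology was determined by Haefliger \cite{Haefliger} and Bott and Segal \cite{BS} for trivial coefficients, and by Tsujishita \cite{Tsujishita} for tensor fields. Kawazumi \cite{Kawazumi} treated holomorphic vector fields on open Riemann surfaces.

Polynomial vector fields carry no topology, and one would like to know their ordinary Chevalley-Eilenberg cohomology. Billig and Neeb \cite{BN} pointed out the need for algebraic counterparts of the theorems of Haefliger and Tsujishita. Hennion and Kapranov \cite{HK} settled the case of trivial coefficients. For non-trivial coefficients, Billig and Dykes \cite{BD} introduced the algebraic Gelfand-Fuks cohomology $H^*_\GF$, in which the cochains are required to be differential operators. They proved that
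\begin{equation}\label{BDformula}
H^*_\GF(V, A\otimes W)\cong H^*_\DR(X)\otimes H^*(\L_+,W)
\end{equation}
when the affine variety $X$ has global uniformizing parameters. Here $A=\k[X]$, $V=\Der A$, $\L_+$ is the Lie algebra of vector fields on $\mathbb{A}^n$ with a zero at the origin, and $W$ is a finite-dimensional $\L_+$-module. They obtained the ordinary cohomology for $X=\mathbb{A}^n$.

In this paper we treat both theories on every smooth irreducible affine variety $X$ of dimension $n\geq 1$, over an algebraically closed field $\k$ of characteristic zero. Let $\Omega$ be the de Rham algebra of $X$. Since $X$ is affine, its tangent bundle has an algebraic connection. Let $c_i\in\Omega^{2i}$ be the Chern forms of this connection, and put
\[
\cF=\Omega\otimes\Lambda(u_1,\dots,u_n),\qquad \deg u_i=2i-1,\qquad du_i=c_i .
\]
A finite-dimensional $\L_+$-module $W$ is called \emph{rational} if the action of $\gl_n\subset\L_+$ integrates to $GL_n$. Such a module defines a tensor module $J(W)$ on $X$, which is locally $A\otimes W$.

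\begin{theorem}\label{thmA}
For a $D$-module $S$ and a rational $\L_+$-module $W$,
\[
H^*_\GF(V,S\otimes_A J(W))\cong H^*(\cF\otimes_A S)\otimes H^*(\L_+,\gl_n;W).
\]
For $S=A$ the first factor is the de Rham cohomology of the frame bundle of $X$. If $H^*(\L_+,W)\neq0$, then formula \eqref{BDformula} holds for $J(W)$ if and only if all $c_i$ are exact.
\end{theorem}

Our main result concerns ordinary cohomology. Let $\sH$ be the positive degree part of the continuous cohomology of formal vector fields in $n$ variables. It is finite-dimensional, with an explicit basis recalled in Theorem \ref{GFV}. Let $\fl$ be the free graded Lie algebra on the dual of $\sH$, where the dual of $\sH^j$ is placed in degree $1-j$. Let $I$ be the kernel of the multiplication $\Omega\otimes\Omega\to\Omega$. Then $I\otimes\fl$ is a differential graded (dg) Lie algebra over the first copy of $\Omega$, and we write $C^*_\Omega(I\otimes\fl)$ for its complex of $\Omega$-linear cochains with values in $\Omega$. In Section \ref{sec:model} we twist the differential of this complex by the Chern forms and obtain an augmented dg $\Omega$-algebra $\cZ$. When all $c_i$ are exact, one may take $\cZ=C^*_\Omega(I\otimes\fl)$.

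\begin{theorem}\label{thmB}
For every differentiable $AV$-module $M$,
\[
H^*(V,M)\cong H^*\big(\cZ\otimes_\Omega C^*_\GF(V,M)\big),
\]
and the natural map $H^*_\GF(V,M)\to H^*(V,M)$ is induced by the unit of $\cZ$. In particular, for $S$ and $W$ as above,
\[
H^*(V,S\otimes_AJ(W))\cong H^*(\cZ\otimes_\Omega\cF\otimes_AS)\otimes H^*(\L_+,\gl_n;W).
\]
\end{theorem}

The second formula, with $S=A$, is an algebraic counterpart of Tsujishita's theorem. The first formula needs no finiteness assumption on $M$, and gives a sharp comparison of the two theories. Let $\ell\leq n$ be the largest degree with $H^\ell_\DR(X)\neq0$, and let $\nu_n\geq1$ be the number of partitions of $n+1$ with at least two parts.

\begin{theorem}\label{thmC}
For every differentiable $AV$-module $M$, the map $H^*_\GF(V,M)\to H^*(V,M)$ is injective.

(a) If $\ell=0$, or if $H^*_\GF(V,M)=0$, this map is bijective.

(b) Otherwise, let $q$ be the least degree with $H^q_\GF(V,M)\neq0$. Then the map is bijective in degrees at most $q+2n-\ell$. In degree $q+2n-\ell+1$ its cokernel is the non-zero space
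\[
H^q_\GF(V,M)\otimes H^\ell_\DR(X)^*\otimes\k^{\nu_n}.
\]
\end{theorem}

In particular, the two theories always agree in degrees at most $n$.

Let us describe the method and its sources. Theorem \ref{thmA} has the same shape as the $\mathcal{C}^\infty$ result, and we prove it by applying the K\"unneth map of \cite{BD} equivariantly on the frame bundle. For Theorem \ref{thmB} we filter cochains by the number of distinct points in their support. This diagonal filtration is due to Gelfand and Fuks. Its use in the algebraic setting, together with $D$-modules, is the main idea of \cite{HK}. We give an elementary version that admits arbitrary coefficients, and we do not need the results of \cite{HK}. We use the filtration to compare $V$ with Haefliger's model \cite{Haefliger}. A last step separates the algebra $\cZ$ from the module. It rests on the fact that each monomial in Vey's basis of $\sH$ contains a product of Chern classes of degree greater than $n$.

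Section \ref{sec:prelim} fixes notation, and Section \ref{sec:frames} contains the proof of Theorem \ref{thmA}. We study the diagonal filtration in Section \ref{sec:diag} and characteristic cochains in Section \ref{sec:char}. The algebra $\cZ$ is constructed in Section \ref{sec:model}, and Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:main}. The last section is devoted to examples.

\section{Gelfand-Fuks cochains and the de Rham algebra}\label{sec:prelim}

Unadorned tensor products and $\Hom$ spaces are over $\k$. Our dg algebras are graded commutative, differentials have degree $1$, and the Koszul sign rule is in force. We choose the sign of the Chevalley-Eilenberg differential so that $\Omega$ is a dg subalgebra of $C^*(V,A)$. For semifree modules and Sullivan algebras we refer to \cite[Sections 6 and 14]{FHT}.

Let $\L=\Der\k[X_1,\dots,X_n]=\L_{-1}\oplus\L_0\oplus\L_1\oplus\cdots$, so that $\L_+=\L_{\geq0}$ and $\L_0=\gl_n$. Put $\fn=\L_{\geq1}$. The relative cohomology $H^*(\L_+,\gl_n;W)$ is computed by the complex $C^*(\fn,W)^{\gl_n}$. Invariance under the Euler field forces this complex to be finite-dimensional.

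For $A$-modules $P_1,\dots,P_k,M$, the space $\Hom(P_1\otimes\dots\otimes P_k,M)$ is a module over
\[
R_k=A^{\otimes(k+1)}=\k[X^{k+1}].
\]
The factors are numbered $0,\dots,k$. Factor $0$ acts on $M$, and factor $i>0$ acts on $P_i$. The \emph{polydifferential operators} $\Diff(P_1,\dots,P_k;M)$ are the elements killed by a power of the ideal of the small diagonal. If the $P_i$ are finitely generated and projective, then so are their modules of jets of any finite order. Hence multiplication gives an isomorphism
\begin{equation}\label{Diffproduct}
\Diff(P_1;A)\otimes_A\dots\otimes_A\Diff(P_k;A)\otimes_AM\cong\Diff(P_1,\dots,P_k;M).
\end{equation}

\begin{definition}[\cite{BD}]
An \emph{$AV$-module} is a module $M$ over both $A$ and $V$ with $\eta(fm)=\eta(f)m+f(\eta m)$. It is \emph{differentiable} if the action $V\to\Hom(M,M)$ is a differential operator, where $A$ acts on the values. In this case the skew-symmetric elements of $\Diff(V,\dots,V;M)$ form a subcomplex $C^*_\GF(V,M)\subset C^*(V,M)$, with cohomology $H^*_\GF(V,M)$.
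\end{definition}

The complex $C^*_\GF(V,M)$ is a dg module over $C^*_\GF(V,A)$, and so over $\Omega$. By \eqref{Diffproduct} it is an exact functor of $M$. Therefore $C^*_\GF(V,-)$ preserves quasi-isomorphisms between bounded below complexes of differentiable modules.

Let $D$ be the algebra of differential operators on $X$. We use the following standard facts \cite{Grothendieck,HTT}. The space $H^*_\DR(X)$ is finite-dimensional. The rings $A$ and $D$ have finite global dimension, and $A$ is a simple $D$-module. The Spencer complex $\Sp=\Diff(\Omega;A)$, with the differential induced by $d_\DR$, is a finite projective resolution of the left $D$-module $A$. The inclusion $A\subset D=\Sp^0$ is a homotopy equivalence $A\to\Sp$ of complexes of $A$-modules.

For a complex $\cK$ of left $D$-modules, $\Omega\otimes_A\cK$ denotes its de Rham complex. For a dg $\Omega$-module $\cN$ we put $\cN\otimes_A\cK=\cN\otimes_\Omega(\Omega\otimes_A\cK)$. By \eqref{Diffproduct}, the cup product gives
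\begin{equation}\label{projection}
C^*_\GF(V,M)\otimes_A\cK\cong C^*_\GF(V,M\otimes_A\cK).
\end{equation}
We call $\cK$ \emph{unipotent} if each $H^j(\cK)$ is a finite iterated extension of copies of the $D$-module $A$. Since $A$ is simple, this property is preserved by shifts, cones and direct summands.

\begin{lemma}\label{unipotent}
Let $\cK$ be a bounded below unipotent complex whose terms are flat over $A$. Then $\cN\mapsto\cN\otimes_A\cK$ preserves quasi-isomorphisms of dg $\Omega$-modules.
\end{lemma}

\begin{proof}
Let $Z^j$ and $B^j$ be the cocycles and coboundaries of $\cK$. Since $H^j(\cK)$ is projective over $A$, for $i\geq1$ we have $\Tor_i^A(B^j,-)=\Tor^A_i(Z^j,-)=\Tor^A_{i+1}(B^{j+1},-)$. Iterating, we see that all $B^j$ are flat. The truncations of $\cK$ thus give an exhaustive increasing filtration with $A$-flat quotients, which are alternately the contractible complexes $\cK^{j-1}/Z^{j-1}\to B^j$ and the modules $H^j(\cK)$. If $\cN$ is acyclic, then so is its tensor product with each quotient. Hence $\cN\otimes_A\cK$ is acyclic, and we apply this to mapping cones.
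\end{proof}

\section{Gelfand-Fuks cohomology and the frame bundle}\label{sec:frames}

Let $G_r$ be the automorphism group of $\k[X_1,\dots,X_n]/(X_1,\dots,X_n)^{r+1}$. It is the semi-direct product of $GL_n$ and a unipotent group with Lie algebra $\fn_r=\fn/\L_{\geq r}$. Let $Y_r\to X$ be the principal $G_r$-bundle of $r$-jets of coordinate systems, so that $Y=Y_1$ is the frame bundle. A vector field $\eta\in V$ lifts canonically to an invariant vector field $\tilde\eta$ on $Y_r$. This identifies the Lie algebra $V_r$ of $r$-jets of vector fields with $(\Der\k[Y_r])^{G_r}$. In an \'etale chart, this identification is the decomposition $V_r\cong V\ltimes(A\otimes\L_+/\L_{\geq r})$ of \cite{BI}.

A rational $\L_+$-module $W$ is a $G_r$-module for large $r$. The corresponding tensor module is
\[
J(W)=(\k[Y_r]\otimes W)^{G_r},
\]
with $V$ acting through the lifts. These are the jet modules of \cite{BB}.

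\begin{proposition}\label{frames}
For every $D$-module $S$ there is a quasi-isomorphism of dg $\Omega$-modules
\[
(\cF\otimes_AS)\otimes C^*(\fn,W)^{\gl_n}\longrightarrow C^*_\GF(V,S\otimes_AJ(W)).
\]
\end{proposition}

\begin{proof}
Put $M=S\otimes_AJ(W)$. By \cite[Section 3]{BD}, $C^*_\GF(V,M)$ is the union, over large $r$, of the complexes $C^*_A(V_r,M)$ of $A$-linear cochains.

Each map $Y_{r+1}/GL_n\to Y_r/GL_n$ is a torsor under a vector bundle. As $X$ is affine, we can choose compatible sections of all $Y_r/GL_n\to X$. They give compatible isomorphisms $Y_r\cong Y\times^{GL_n}G_r$, whence
\[
V_r\cong\big(\Der\k[Y]\ltimes(\k[Y]\otimes\fn_r)\big)^{GL_n},\qquad M\cong\big((\k[Y]\otimes_AS)\otimes W\big)^{GL_n}.
\]
Let $N=\Omega_Y\otimes_AS$ be the de Rham complex of the pullback of $S$ to $Y$. The complex of $\k[Y]$-linear cochains of the above semi-direct product, with values in $(\k[Y]\otimes_AS)\otimes W$, is the tensor product $N\otimes C^*(\fn_r,W)$. Indeed, the product map $\ast$ of \cite[Section 5]{BD} is a chain map, and it is bijective because $\fn_r$ is finite-dimensional. By descent along $Y\to X$,
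\[
C^*_A(V_r,M)\cong\big(N\otimes C^*(\fn_r,W)\big)^{GL_n}.
\]
By Cartan's formula, $\gl_n$ acts trivially on $H^*(N)$. Thus the non-trivial isotypic components of $N$ are acyclic, and the inclusion of $N^{GL_n}\otimes C^*(\fn_r,W)^{GL_n}$ into this complex is a quasi-isomorphism. For large $r$ the second factor equals $C^*(\fn,W)^{\gl_n}$.

Finally, define $\cF\to\Omega_Y^{GL_n}$ by sending $u_i$ to the $i$-th Chern-Simons form of the connection. Its differential is $c_i$, and its restriction to a fibre is the $i$-th primitive generator of the exterior algebra $H^*(\gl_n)$. Filter both sides of the resulting map $\cF\otimes_AS\to N^{GL_n}$ by the powers of $\Omega^{>0}$. The associated graded map is the tensor product over $A$ of the graded module $\Omega\otimes_AS$ with
\[
A\otimes\Lambda(u_1,\dots,u_n)\to(\k[Y]\otimes C^*(\gl_n))^{GL_n}.
\]
This is a quasi-isomorphism of bounded complexes of projective $A$-modules, hence a homotopy equivalence. So $\cF\otimes_AS\to N^{GL_n}$ is a quasi-isomorphism.
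\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The formula follows from Proposition \ref{frames}, whose proof also shows that $H^*(\cF)=H^*_\DR(Y)$. By \cite{HS},
\[
H^*(\L_+,W)\cong\Lambda(u_1,\dots,u_n)\otimes H^*(\L_+,\gl_n;W).
\]
When this space is non-zero, \eqref{BDformula} is therefore equivalent to the equality of the Poincar\'e polynomials of $H^*(\cF)$ and $H^*_\DR(X)\otimes\Lambda(u_1,\dots,u_n)$. If $c_i=d\gamma_i$, we may replace $u_i$ by the cocycle $u_i-\gamma_i$. So equality holds if all $c_i$ are exact. If $c_i$ is the first form that is not exact, then the first polynomial has a smaller coefficient in degree $2i-1$.
\end{proof}

\section{The diagonal filtration}\label{sec:diag}

Let $P_1,\dots,P_k$ be finitely generated projective $A$-modules, let $M$ be any $A$-module, and put $E=\Hom(P_1\otimes\dots\otimes P_k,M)$. A partition $\sigma$ of the set $\{0,\dots,k\}$ defines a \emph{diagonal} $\Delta_\sigma\subset X^{k+1}$, on which the coordinates in each block agree. Let $\fa_\sigma\subset R_k$ be its ideal. For a closed subset $Z\subset X^{k+1}$, let $\Gamma_Z\subset E$ be the submodule of elements killed by a power of the ideal of $Z$.

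Suppose that $\sigma$ has blocks $\{0\}\sqcup b_0,b_1,\dots,b_p$, and choose $i_j\in b_j$ for $1\leq j\leq p$. The factors $0,i_1,\dots,i_p$ give a subalgebra $R_p\subset R_k$, which maps isomorphically onto $R_k/\fa_\sigma$. Since $\Delta_\sigma$ is smooth, each $\fa_\sigma^s/\fa_\sigma^{s+1}$, and hence each $R_k/\fa_\sigma^s$, is a finitely generated projective $R_p$-module.

\begin{lemma}\label{supports}
If $Z$ is a union of diagonals $\Delta_\sigma$, then $\Gamma_Z$ is the sum of the corresponding $\Gamma_{\Delta_\sigma}$, and it is an exact functor of $M$.
\end{lemma}

\begin{proof}
We have $E=\Hom_A(N,M)$, where $N=A\otimes P_1\otimes\dots\otimes P_k$ is projective over $R_k$. Tensoring a projective resolution of $R_k/\fa_\sigma^s$ with $N$, we get
\[
\Ext^i_{R_k}(R_k/\fa_\sigma^s,E)=\Ext^i_A(N/\fa_\sigma^sN,M).
\]
This vanishes for $i>0$, because $N/\fa_\sigma^sN$ is projective over $R_p$, and so over $A$. Thus the local cohomology $H^i_{\Delta_\sigma}(E)$ vanishes for $i>0$.

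If $Z'$ is a union of $m$ diagonals, then so is $Z'\cap\Delta_\sigma$. The Mayer-Vietoris sequence
\[
H^i_{Z'}(E)\oplus H^i_{\Delta_\sigma}(E)\to H^i_{Z'\cup\Delta_\sigma}(E)\to H^{i+1}_{Z'\cap\Delta_\sigma}(E)
\]
shows by induction on $m$ that $H^i_Z(E)=0$ for $i>0$. For $i=0$ it then gives the first claim. The second claim holds because $E$ is exact in $M$ and $H^1_Z(E)$ always vanishes.
\end{proof}

Let $Z_p\subset X^{k+1}$ be the set of points with at most $p+1$ distinct coordinates. The \emph{diagonal filtration} is $F_pE=\Gamma_{Z_p}$. Thus $F_{-1}E=0$, $F_0E=\Diff(P_1,\dots,P_k;M)$ and $F_kE=E$. Put
\[
K_p(M)=\Hom(A^{\otimes p},M)\big/F_{p-1}\Hom(A^{\otimes p},M).
\]
Differential operators do not increase supports. So $K_p(M)$ is a right $D^{\otimes p}$-module, and if $M$ is a $D$-module or a differentiable $AV$-module, then so is $K_p(M)$, for the action on the values only. By Lemma \ref{supports}, $K_p$ is an exact $A$-linear functor. Hence the natural map $M\otimes_AK_p(A)\to K_p(M)$ is bijective for finitely generated $M$, and $K_p(A)$ is flat over $A$.

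For $b\subset\{1,\dots,k\}$, consider the left $D$-module $\cD(b)=\Diff((P_i)_{i\in b};A)$, with $\cD(\emptyset)=A$.

\begin{proposition}\label{graded}
For $b\neq\emptyset$, the $D$-module $\cD(b)$ is projective. The composition
\[
\beta_0\otimes\lambda\otimes\beta_1\otimes\dots\otimes\beta_p\mapsto\beta_0\cdot\lambda(\beta_1,\dots,\beta_p),\qquad \beta_j\in\cD(b_j),\quad\lambda\in\Hom(A^{\otimes p},M),
\]
induces an isomorphism
\[
\bigoplus_\sigma\cD(b_0)\otimes_AK_p(M)\otimes_{D^{\otimes p}}\big(\cD(b_1)\otimes\dots\otimes\cD(b_p)\big)\cong F_pE/F_{p-1}E,
\]
where $\sigma$ runs over the partitions with $p+1$ blocks.
\end{proposition}

\begin{proof}
Everything is additive in each $P_i$, so we may assume that $P_i=A$. For $i\in b$, the map
\[
D\otimes_A\cD(b\setminus i)\to\cD(b),\qquad \delta\otimes\beta\mapsto\Big((f_l)_{l\in b}\mapsto\delta\big(f_i\,\beta((f_l)_{l\neq i})\big)\Big),
\]
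is an isomorphism of $D$-modules. Indeed, after filtering by the order in $f_i$, the associated graded map is the identity of $\Sym_A(V)\otimes_A\cD(b\setminus i)$. The $A$-module $\cD(b\setminus i)$ is projective by \eqref{Diffproduct}, and the first claim follows.

This isomorphism also identifies the source of the composition map for $\sigma$ with $\Hom(A^{\otimes p},M)\otimes_{R_p}T_\sigma$, where
\[
T_\sigma=\cD(b_0)\otimes\cD(b_1\setminus i_1)\otimes\dots\otimes\cD(b_p\setminus i_p)=\varinjlim_s\Hom_{R_p}(R_k/\fa_\sigma^s,R_p).
\]
On the other hand,
\[
\Gamma_{\Delta_\sigma}=\varinjlim_s\Hom_A(R_k/\fa_\sigma^s,M)=\varinjlim_s\Hom_{R_p}\big(R_k/\fa_\sigma^s,\Hom(A^{\otimes p},M)\big).
\]
As $R_k/\fa_\sigma^s$ is finitely generated and projective over $R_p$, composition is an $R_p$-linear isomorphism onto $\Gamma_{\Delta_\sigma}$. The submodule $\Gamma_{\Delta_\sigma\cap Z_{p-1}}$ consists of the elements of $\Gamma_{\Delta_\sigma}$ killed by a power of the ideal of the set $Z_{p-1}\subset X^{p+1}$. Since $T_\sigma$ is flat over $R_p$, this submodule corresponds to $F_{p-1}\Hom(A^{\otimes p},M)\otimes_{R_p}T_\sigma$. So the summand indexed by $\sigma$ is $\Gamma_{\Delta_\sigma}/\Gamma_{\Delta_\sigma\cap Z_{p-1}}$.

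By Lemma \ref{supports}, these quotients span $F_pE/F_{p-1}E$. Their sum is direct, because two different diagonals with $p+1$ blocks intersect inside $Z_{p-1}$.
\end{proof}

\begin{lemma}\label{finite}
Let $L_p(M)=K_p(M)\otimes_{D^{\otimes p}}\Sp^{\otimes p}$. Then $L_p(A)$ is unipotent, and the map $M\otimes_AL_p(A)\to L_p(M)$ is a quasi-isomorphism for every $A$-module $M$.
\end{lemma}

\begin{proof}
We use induction on $p$, starting with $L_0(M)=M$. The functor $M\mapsto\Hom(\Omega^{\otimes p},M)$ has both properties, because $\Omega^{\otimes p}$ is homotopy equivalent to a finite-dimensional complex. Apply Proposition \ref{graded} with $k=p$ and all $P_i=\Omega$. The composition maps commute with the differentials induced by $d_\DR$, and the top quotient of the filtration is $L_p(M)$.

Here $\cD(b)$ is a tensor power of $\Sp$ over $A$. So the $D$-linear augmentation $\cD(b)\to A$ is a homotopy equivalence over $A$. For $b\neq\emptyset$, the complex $\cD(b)$ is a projective resolution of $A$ over $D$, and is thus homotopy equivalent to $\Sp$. Hence each summand of $F_q/F_{q-1}$ maps to $L_q(M)$ by an $A$-linear homotopy equivalence, which is natural in $M$ and is $D$-linear for $M=A$. By induction, the quotients with $q<p$ have both properties. All quotients are $A$-flat for $M=A$, so the filtration is preserved by $M\otimes_A-$. The long exact sequences and the five lemma give both properties for $L_p$.
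\end{proof}

We shall apply the filtration to $V$ and to a model of $V$. The following notion covers both.

\begin{definition}
A \emph{local $L_\infty$-algebra} consists of a graded $A$-module $P=\bigoplus_{i<0}P^i$, with each $P^i$ finitely generated and projective, and a coderivation $Q$ of degree $1$ of the coalgebra $\Sym P=\Sym_\k P$, such that $Q^2=0$ and the components $\Sym^kP\to P$ of $Q$ are polydifferential.
\end{definition}

The basic example is $P=V[1]$, for which $\Sym P$ is the Chevalley-Eilenberg chain complex. We attach to $P$ three dg algebras, with the convolution product:
\[
\cE(P)=\Hom(\Sym P,\Omega),\qquad \cR(P)=F_0\cE(P),\qquad B(P)=\cR(P)/\Omega^{>0}\cR(P).
\]
The differential is $d\varphi=d_\DR\circ\varphi-(-1)^{\deg\varphi}\varphi\circ Q$. Note that each degree involves only finitely many $\Sym^kP$. By \eqref{Diffproduct}, $B(P)=\Sym_A\Diff(P;A)$ is the algebra of $A$-valued polydifferential cochains. It is a complex of $D$-modules, with de Rham complex $\cR(P)$. We have $B(P)=A\oplus\bar B(P)$, where the subcomplex $\bar B(P)$ of cochains with at least one argument consists of projective $D$-modules. Taking coinvariants of the symmetric group, put
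\[
\cK_p(P,M)=\big(K_p(M)\otimes_{D^{\otimes p}}\bar B(P)^{\otimes p}\big)_{\mathfrak{S}_p}.
\]
For $\lambda\in\Hom(A^{\otimes p},M)$ and $\beta_1,\dots,\beta_p\in\bar B(P)$, let $\lambda(\beta_1,\dots,\beta_p)\in\Hom(\Sym P,M)$ be the iterated coproduct followed by $\lambda\circ(\beta_1\otimes\dots\otimes\beta_p)$.

\begin{corollary}\label{grcochains}
The space $F_p\Hom(\Sym P,M)$ is spanned by the products $\beta_0\cdot\lambda(\beta_1,\dots,\beta_q)$ with $\beta_0\in B(P)$ and $q\leq p$. These products induce the following isomorphisms.

(a) The $F_p\cE(P)$ are dg $\cR(P)$-submodules, and $F_p/F_{p-1}\cong\cR(P)\otimes_A\cK_p(P,A)$.

(b) For a differentiable $AV$-module $M$, the $F_pC^*(V,M)$ are subcomplexes, and
\[
F_p/F_{p-1}\cong C^*_\GF\big(V,\cK_p(V[1],M)\big).
\]
\end{corollary}

\begin{proof}
In Proposition \ref{graded}, replace the sum over $\sigma$ by the $\mathfrak{S}_p$-coinvariants of the sum over ordered tuples $(b_0,\dots,b_p)$, and then take $\mathfrak{S}_k$-invariants. Summation over an $\mathfrak{S}_k$-orbit of tuples is the sum over shuffles that defines the coproduct. This proves the first claim and identifies $F_p/F_{p-1}$ with $B(P)\otimes_A\cK_p(P,M)$ as a graded space.

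It remains to compare the differentials. For $\lambda\in\Hom(A^{\otimes p},A)$, precomposition with the coderivation $Q$ acts on $\lambda(\beta_1,\dots,\beta_p)$ by the Leibniz rule in the $\beta_j$, while $d_\DR$ acts on the values of $\lambda$. This gives (a). In (b), let $V$ act trivially on $A$, and on $\Hom(A^{\otimes p},M)$ through $M$. Then $\bar B(V[1])$ is a subcomplex of the cochains with values in the trivial module $A$. Our product is the cup product for the $V$-invariant pairing $\Hom(A^{\otimes p},M)\otimes A^{\otimes p}\to M$, so it is a chain map.
\end{proof}

\section{Characteristic cochains}\label{sec:char}

Let $\sT$ be the quotient of $\k[\tilde c_1,\dots,\tilde c_n]$, $\deg\tilde c_i=2i$, by the elements of degree greater than $2n$. Put $\sW=\Lambda(h_1,\dots,h_n)\otimes\sT$, with $dh_i=\tilde c_i$. Let $C^*_\fin(\L)$ be the complex of scalar cochains that vanish as soon as one argument has sufficiently large degree. The cochain $\eta\mapsto-(\partial\eta_j/\partial X_l)(0)$, where $\eta=\sum_j\eta_j\,\partial/\partial X_j$, is a $\gl_n$-valued connection in this dg algebra. Its Chern and Chern-Simons forms define a homomorphism $\sW\to C^*_\fin(\L)$.

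\begin{theorem}[Gelfand-Fuks \cite{GF2}, Vey; see \cite{Godbillon}]\label{GFV}
This homomorphism is a quasi-isomorphism. A basis of $H^{>0}(\sW)$ is given by the cocycles $h_{i_1}\cdots h_{i_s}\tilde c_{j_1}\cdots\tilde c_{j_r}$ with $s\geq1$ and
\[
i_1<\dots<i_s,\qquad i_1\leq j_1\leq\dots\leq j_r,\qquad j_1+\dots+j_r\leq n<i_1+j_1+\dots+j_r .
\]
\end{theorem}

We identify $\sH$ with the span of these monomials. It lies in degrees at least $2n+1$, and $\dim\sH^{2n+1}=\nu_n$. The inequalities imply that
\begin{equation}\label{half}
\deg(\tilde c_{j_1}\cdots\tilde c_{j_r})>n .
\end{equation}
Hence $\sH\cdot\sH=0$, and $\k\oplus\sH\subset\sW$ is a quasi-isomorphic dg subalgebra.

Write $\cE,\cR,B$ for the algebras attached to $V[1]$. Thus $\cE$ consists of the cochains of $V$ with values in the \emph{trivial} module $\Omega$. The inclusion $\Omega\subset C^*(V,A)$ embeds $\cE$ into $C^*(V\oplus V,A)$, where the first summand acts trivially. Restriction to the diagonal subalgebra gives a homomorphism of dg $\Omega$-algebras
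\[
\rho:\cE\to C^*(V,A).
\]
It is the identity on $A$-valued cochains, and it maps $\cR$ to $C^*_\GF(V,A)$. Following \cite{Haefliger}, put
\[
\cW=\Omega\otimes\Lambda(h_1,\dots,h_n)\otimes\sT,\qquad dh_i=\tilde c_i-c_i .
\]
This is a semifree $\Omega$-module, filtered by the number of factors $h_i$. Define homomorphisms of dg $\Omega$-algebras $\rho_0,\epsilon_0:\cW\to\cF$ by
\[
\rho_0(h_i)=-u_i,\quad\rho_0(\tilde c_i)=0,\qquad\epsilon_0(h_i)=0,\quad\epsilon_0(\tilde c_i)=c_i .
\]

\begin{proposition}\label{ChernWeil}
There is a homomorphism of dg $\Omega$-algebras $\chi:\cW\to\cR$ such that

(a) $\rho\chi$ is the composition of $\rho_0$ with a homomorphism $\cF\to C^*_\GF(V,A)$;

(b) the reduction $A\otimes\sW\to B$ of $\chi$ modulo $\Omega^{>0}$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\omega\in\Omega^1_Y\otimes\gl_n$ be the connection form on the frame bundle. Let $\cE_Y$ be the algebra of cochains of $V$ with values in the trivial module $\Omega_Y$. Its basic elements form $\cE$. The cochain $\theta(\eta)=\omega(\tilde\eta)$ is equivariant and is killed by contractions with vertical vector fields. So $\omega_t=\omega-t\theta$ is a family of connections in $\cE_Y$. Let $\Theta_t=d\omega_t+\frac12[\omega_t,\omega_t]$, and let $e_i$ be the polarized invariant polynomial with $c_i=e_i(\Theta_0,\dots,\Theta_0)$. By the usual Chern-Weil computation, the elements
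\[
\chi(\tilde c_i)=e_i(\Theta_1,\dots,\Theta_1),\qquad\chi(h_i)=-i\int_0^1e_i(\theta,\Theta_t,\dots,\Theta_t)\,dt
\]
are basic and satisfy $d\chi(h_i)=\chi(\tilde c_i)-c_i$. They are polydifferential, so they lie in $\cR$.

The construction of $\rho$ also gives a homomorphism $\cE_Y\to C^*(V,\k[Y])$, where $V$ acts on $\k[Y]$ by the lifts. It sends both $\omega$ and $\theta$ to $\theta$. Hence it kills $\omega_1$ and $\Theta_1$, and $\rho\chi(\tilde c_i)=0$.

We check the relations of $\sT$ by Bott's vanishing argument \cite{Bott}. Polydifferential operators localize, so we may work in an \'etale chart with parameters $x_1,\dots,x_n$. In the coordinate frame, the horizontal equivariant form $\Theta_1$ is a matrix with entries in the kernel of $\rho$ on $\cR=B\otimes\Lambda(dx_1,\dots,dx_n)$. This kernel is generated by the $n$ odd elements $dx_j-\rho(dx_j)$, so its $(n+1)$-st power is zero. Thus $\chi$ is well defined, and (a) holds.

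Statement (b) is also local. In a chart, Taylor expansion identifies the complex $B$ with $A\otimes C^*_\fin(\L)$. Modulo $\Omega^{>0}$, the form $\omega_t$ in the coordinate frame becomes $-t\theta$, and
\[
\theta(\eta)_{jl}=\frac{\partial\eta_j}{\partial x_l}+\sum_m\Gamma^j_{ml}\,\eta_m,\qquad\Gamma^j_{ml}\in A .
\]
Grade $C^*_\fin(\L)$ by the sum of the degrees of the arguments. The differential preserves this grading, and Cartan's formula for the Euler field shows that the projection to grade $0$ is a quasi-isomorphism. The two terms of $\theta$ have grades $0$ and $-1$. Hence the reduction of $\chi$, followed by this projection, is the map of Theorem \ref{GFV} tensored with $A$.
\end{proof}

For a graded space $\Pi$ we assign to $\Pi^j$ the \emph{weight} $j-2$. We extend the weight additively to $\Omega\otimes\Sym\Pi$, with $\Omega$ in weight $0$.

\begin{definition}
An \emph{admissible model} is a dg $\Omega$-algebra $\cS=(\Omega\otimes\Sym\Pi,d)$ with a quasi-isomorphism of dg $\Omega$-algebras $\psi:\cS\to\cW$, where $\Pi=\bigoplus_{j\geq2n+1}\Pi^j$, each $\Pi^j$ is finite-dimensional, and for $v\in\Pi^j$ all terms of $dv$ have smaller weight than $v$.
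\end{definition}

The weight filtration shows that such an $\cS$ is a relative Sullivan algebra and a semifree $\Omega$-module.

\begin{lemma}\label{models}
There is an admissible model with $\Sym\Pi=C^*(\fl)$, whose differential on $\Pi$ is that of $C^*(\fl)$ plus terms whose coefficients are universal polynomials of positive degree in the $c_i$. If all $c_i$ are exact, then the tensor product of dg algebras $\Omega\otimes C^*(\fl)$ is also an admissible model.
\end{lemma}

\begin{proof}
Since $\fl$ is free, $C^*(\fl)$ is the minimal Sullivan model of $\k\oplus\sH$, and so of $\sW$. Its differential is quadratic and lowers the weight by $1$. If $c_i=d\gamma_i$, the generators $h_i+\gamma_i$ identify $\cW$ with $\Omega\otimes\sW$. This proves the second claim.

For the first, let $\sC=\k[c_1,\dots,c_n]$ be the polynomial algebra. Let $\sC\otimes\Sym\Pi\to\sT$ be the minimal relative Sullivan model of the map $\sC\to\sT$, $c_i\mapsto\tilde c_i$. Define $\cW_\sC$ in the same way as $\cW$, with $\sC$ in place of $\Omega$. The model lifts, over $\sC$, through the surjective quasi-isomorphism $\cW_\sC\to\sT$ that kills the $h_i$. We get a quasi-isomorphism $\sC\otimes\Sym\Pi\to\cW_\sC$ of semifree $\sC$-modules, and it remains one after any base change. Base change to $\k$ shows that $\Sym\Pi$ is the minimal model $C^*(\fl)$ of $\sW$. Base change to $\Omega$ gives $\psi$.

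Let $v\in\Pi^j$. A term of $dv$ with $r\geq2$ factors from $\Pi$ has weight at most $j+1-2r\leq j-3$. A term with one factor has a coefficient of degree at least $2$ by minimality, so its weight is at most $j-3$. A term with no factors has weight $0<j-2$.
\end{proof}

From now on we fix an admissible model. Two homomorphisms $\cS\to\cF$ are \emph{homotopic} if they are the values at $t=0,1$ of a homomorphism of dg $\Omega$-algebras $\cS\to\cF[t,dt]$.

\begin{lemma}\label{homotopy}
There is a homomorphism $\cS\to\cF$ that is homotopic both to $\rho_0\psi$ and to $\epsilon_0\psi$.
\end{lemma}

\begin{proof}
Extend $\rho_0$ and $\epsilon_0$ to $\cF$-linear maps $\cW\otimes_\Omega\cF\to\cF$. The generators $h_i+u_i$ identify their source with $\sW\otimes\cF$. This contains the quasi-isomorphic dg subalgebra $(\k\oplus\sH)\otimes\cF$. The map $\rho_0$ kills $\sH$, since it kills every $\tilde c_i$. The map $\epsilon_0$ kills $\sH$ by \eqref{half}, since $\Omega^{>n}=0$. So the two maps agree on the subalgebra. By the lifting lemma for relative Sullivan algebras \cite[Section 14]{FHT}, the map $\cS\to\cW\otimes_\Omega\cF$ is homotopic over $\Omega$ to a map $g$ with values in this subalgebra. Then $\rho_0g=\epsilon_0g$ is the required homomorphism.
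\end{proof}

\section{Haefliger's model and the algebra \texorpdfstring{$\cZ$}{Z}}\label{sec:model}

Put $P'=\Omega\otimes\Pi^*$, where $\Pi^*$ is the graded dual. It lies in degrees at most $-n-1$. Each $v\in\Pi$ defines a contraction $P'\to\Omega$, which we regard as a linear cochain $\ev(v)\in\Hom(\Sym P',\Omega)$. This extends to a homomorphism of graded $\Omega$-algebras $\ev:\cS\to\Hom(\Sym P',\Omega)$ with polydifferential values. The next lemma is Haefliger's construction in our setting.

\begin{lemma}\label{Haefliger}
There is a unique local $L_\infty$-structure $Q'$ on $P'$ for which $\ev:\cS\to\cR(P')$ is a chain map. There is a homomorphism of dg coalgebras $f:\Sym(V[1])\to\Sym P'$ with polydifferential components such that $f^*\circ\ev=\chi\psi$.
\end{lemma}

\begin{proof}
Since $P'=\Hom(\Pi,\Omega)$, a linear map into $P'$ is determined by its compositions with the $\ev(v)$, and these can be prescribed arbitrarily on a basis of $\Pi$. A coderivation of $\Sym P'$, or a coalgebra map into it, is in turn specified by its projection to $P'$. We define $Q'$ and $f$ by
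\[
\ev(v)\circ Q'=(-1)^{\deg v}\big(d_\DR\circ\ev(v)-\ev(dv)\big),\qquad\ev(v)\circ f=\chi\psi(v).
\]
The right-hand sides are polydifferential, and they vanish on $\Sym^0$ because $\deg v>n$. The first equation says exactly that $d\,\ev(v)=\ev(dv)$. Then $d\circ\ev=\ev\circ d$ on all of $\cS$, so $\ev(v)\circ Q'^2=\pm d^2\ev(v)=0$, and $Q'^2=0$. Similarly, $\ev$ and $f^*\circ\ev=\chi\psi$ are both chain maps, so $\ev(v)\circ(Q'f-fQ)=0$, where $Q$ is the differential of $\Sym(V[1])$. As $Q'f-fQ$ is a coderivation along $f$, it vanishes.
\end{proof}

Write $\cE',\cR',B'$ for the algebras attached to $P'$. They inherit a grading by weight from $\Pi$, with finitely many weights in each degree, and $\ev$ preserves it. By the formula for $Q'$, their differentials have the form $d_0+d_1$, where $d_0$ is induced by the de Rham differentials and preserves the weight, while $d_1$ lowers the weight.

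\begin{lemma}\label{comparison}
(a) The map $\ev:\cS\to\cR'$ is a quasi-isomorphism.

(b) The map $f^*:\bar B'\to\bar B$ is a homotopy equivalence of complexes of $D$-modules.

(c) The complex $\cK_p(P',A)$ is unipotent with $A$-flat terms, and for every $A$-module $M$ the map $M\otimes_A\cK_p(P',A)\to\cK_p(P',M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We have $(B',d_0)=\Sym_A(\Sp\otimes\Pi)$. Consider the reduction $\cS/\Omega^{>0}\cS\to B'$ of $\ev$. On the quotients of the weight filtration it is induced by the homotopy equivalence $A\to\Sp$, so it is a quasi-isomorphism. The finite filtration by the powers of $\Omega^{>0}$ now gives (a).

The composition of this reduction with $f^*$ is the reduction of $\chi\psi$. It is a quasi-isomorphism by Proposition \ref{ChernWeil}(b), and because $\psi$ is a quasi-isomorphism of semifree modules. Hence $f^*:B'\to B$ is a quasi-isomorphism, and so is its summand $\bar B'\to\bar B$. The cone of the latter is an acyclic complex of projective $D$-modules. Since $D$ has finite global dimension, its modules of cocycles are projective, so it is contractible. This proves (b).

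Each quotient of the weight filtration of $\bar B'$ is a bounded complex of projective $D$-modules. The augmentation $\Sp\to A$ maps it quasi-isomorphically to a finite sum of shifts of $A$, so it is homotopy equivalent to a finite sum of shifts of $\Sp$. Therefore $K_p(M)\otimes_{D^{\otimes p}}\bar B'^{\otimes p}$ has a filtration, split and finite in each degree, whose quotients are naturally homotopy equivalent to finite sums of shifts of $L_p(M)$. The complex $\cK_p(P',M)$ is a natural direct summand of it. So (c) follows from Lemma \ref{finite} and the flatness of $K_p(A)$.
\end{proof}

The homomorphism $\epsilon_0\psi$ takes values in $\Omega$, so it kills $\Pi$ for degree reasons. We use it to regard $\Omega$ as an $\cS$-module.

\begin{definition}
We set $\cZ=\cE'\otimes_\cS\Omega$. Equivalently, $\cZ$ is the quotient of $\cE'$ by the ideal generated by $\ev(\Pi)$. Restriction to $\Sym^0P'$ gives an augmentation $\cZ\to\Omega$.
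\end{definition}

Let $\tilde H_*(X)$ be the dual of $H^{>0}_\DR(X)$, placed in negative degrees, and put $U=\tilde H_*(X)\otimes\Pi$.

\begin{lemma}\label{flat}
(a) The functor $\cE'\otimes_\cS-$ preserves quasi-isomorphisms. Hence so does $\cZ\otimes_\Omega-$.

(b) The quotient of weight $w$ of the weight filtration of $\cZ$ is homotopy equivalent, as a dg $\Omega$-module, to $\Omega\otimes(\Sym U)_w$.

(c) If $\cS=\Omega\otimes C^*(\fl)$ as a dg algebra, then $\cZ=C^*_\Omega(I\otimes\fl)$.
\end{lemma}

\begin{proof}
Extending cochains by linearity, we write
\[
\cE'=\Hom_\Omega\big(\Sym_\Omega(\Omega\otimes\Omega\otimes\Pi^*),\Omega\big).
\]
We have $\Omega\otimes\Omega=(\Omega\otimes1)\oplus I$ as dg modules over the first factor. The cochains $\ev(v)$ vanish on $I\otimes\Pi^*$, and they are the coordinate functions on $\Omega\otimes1\otimes\Pi^*$. Since $\Sym\Pi$ is finite-dimensional in each weight, multiplication is an isomorphism of graded algebras
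\[
\cS\otimes_\Omega\cG\cong\cE',\qquad\cG=\Hom_\Omega\big(\Sym_\Omega(I\otimes\Pi^*),\Omega\big).
\]
The differential $d_0$ preserves each $\cG_w$, and $d_1$ maps it to $\cS\cdot\cG_{<w}$. So the $\cS\cdot\cG_{\leq w}$ form an exhaustive filtration by dg $\cS$-submodules. It splits as a filtration of graded $\cS$-modules, and its quotients are $\cS\otimes_\Omega(\cG_w,d_0)$.

The dg module $I\cong\Omega\otimes(\Omega/\k)$ is homotopy equivalent to $\Omega\otimes H^{>0}_\DR(X)$. Symmetric powers preserve homotopy equivalences in characteristic zero, so $(\cG_w,d_0)$ is homotopy equivalent to the free module $\Omega\otimes(\Sym U)_w$. This proves (a) and (b).

In case (c), $\ev$ is the inclusion of the $\Omega$-linear cochains of the dg Lie algebra $\Omega\otimes\fl$ into all of its $\Omega$-valued cochains. By uniqueness, $Q'$ is the Chevalley-Eilenberg differential of $\Omega\otimes\fl$. So $\cE'=C^*_\Omega(\Omega\otimes\Omega\otimes\fl)$, and the quotient map $\cE'\to\cZ$ is restriction to $I\otimes\fl$.
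\end{proof}

\section{Ordinary cohomology of vector fields}\label{sec:main}

Let $M$ be a differentiable $AV$-module and put $\cN=C^*_\GF(V,M)$. By Proposition \ref{ChernWeil}(a), $\cN$ is a dg $\cF$-module. Let $\cN_\rho$ and $\cN_\epsilon$ be the dg $\cS$-modules obtained from it through $\rho_0\psi$ and $\epsilon_0\psi$. On $\cN_\rho$ the algebra $\cS$ acts through $\rho\chi\psi=\rho f^*\ev$. So the cup product defines a chain map
\[
\mu:\cE'\otimes_\cS\cN_\rho\to C^*(V,M),\qquad\varphi\otimes\alpha\mapsto\rho(f^*\varphi)\cdot\alpha .
\]

\begin{proposition}\label{mu}
The map $\mu$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Choose a semifree resolution $\cN'\to\cN_\rho$ over $\cS$. By Lemma \ref{flat}(a), it suffices to consider the composition $\cE'\otimes_\cS\cN'\to C^*(V,M)$. Filter its source by the subcomplexes $F_p\cE'\otimes_\cS\cN'$. By Corollary \ref{grcochains}(a), the quotients are $(\cR'\otimes_\cS\cN')\otimes_A\cK_p(P',A)$.

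Let $\varphi\in\cR'$, $\lambda\in\Hom(A^{\otimes p},A)$ and $\beta_j\in\bar B'$. Since $f$ is a map of coalgebras and $\rho$ is the identity on $A$-valued cochains,
\[
\rho f^*\big(\varphi\cdot\lambda(\beta_1,\dots,\beta_p)\big)=\rho(f^*\varphi)\cdot\lambda(f^*\beta_1,\dots,f^*\beta_p),
\]
where $\rho(f^*\varphi)\in C^*_\GF(V,A)$. So our map respects the diagonal filtrations. By Corollary \ref{grcochains}(b) and \eqref{projection}, the induced map on the $p$-th quotients is the composition
\begin{align*}
(\cR'\otimes_\cS\cN')\otimes_A\cK_p(P',A)&\longrightarrow\cN\otimes_A\cK_p(P',A)=C^*_\GF\big(V,M\otimes_A\cK_p(P',A)\big)\\
&\longrightarrow C^*_\GF\big(V,\cK_p(P',M)\big)\\
&\longrightarrow C^*_\GF\big(V,\cK_p(V[1],M)\big).
\end{align*}
By Lemma \ref{comparison}(a), $\cN'\to\cR'\otimes_\cS\cN'$ is a quasi-isomorphism, and hence so is $\cR'\otimes_\cS\cN'\to\cN$. The first arrow is therefore a quasi-isomorphism by Lemmas \ref{unipotent} and \ref{comparison}(c). The second and the third are quasi-isomorphisms by parts (c) and (b) of Lemma \ref{comparison}, since $C^*_\GF(V,-)$ preserves quasi-isomorphisms of bounded below complexes. Both filtrations are increasing, exhaustive and start from zero, so the proposition follows.
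\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A homotopy $\cS\to\cF[t,dt]$ makes $\cN[t,dt]$ a dg $\cS$-module. Evaluation at $t=0$ and $t=1$ gives quasi-isomorphisms from it to the modules defined by the two ends of the homotopy. Apply this to the two homotopies of Lemma \ref{homotopy}, and tensor with $\cE'$. By Lemma \ref{flat}(a), we get a chain of quasi-isomorphisms joining $\cE'\otimes_\cS\cN_\rho$ to
\[
\cE'\otimes_\cS\cN_\epsilon=\cZ\otimes_\Omega\cN .
\]
They commute with the maps $\alpha\mapsto1\otimes\alpha$ from $\cN$, and $\mu(1\otimes\alpha)=\alpha$. Together with Proposition \ref{mu}, this proves the first statement. The formula for tensor modules follows from Proposition \ref{frames} and Lemma \ref{flat}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The augmentation gives a decomposition $\cZ=\Omega\oplus\cZ^+$ of dg $\Omega$-modules. By Theorem \ref{thmB}, the natural map is injective, with cokernel $H^*(\cZ^+\otimes_\Omega\cN)$. By Lemma \ref{flat}(b), the increasing weight filtration gives a spectral sequence converging to this cokernel, with first term
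\[
\Sym^{>0}(U)\otimes H^*_\GF(V,M).
\]
In case (a) this term is zero. In case (b) it vanishes in degrees below $q+2n+1-\ell$, and in that degree it equals
\[
H^\ell_\DR(X)^*\otimes\Pi^{2n+1}\otimes H^q_\GF(V,M).
\]
This space receives no differentials because its degree is minimal. It supports no differentials because its weight is minimal. Finally, $\dim\Pi^{2n+1}=\dim\sH^{2n+1}=\nu_n$.
\end{proof}

\begin{remark}
Over $\mathbb{C}$, the construction of $\cZ$ imitates Haefliger's model for the space of pairs $(x,s)$, where $x\in X$ and $s$ is a section of the Gelfand-Fuks fibration of \cite{HK} that agrees at $x$ with a fixed section. We neither prove nor use this topological interpretation. As in \cite{BD}, the cohomology of $\L_+$ enters our formulas as an input, and we do not compute it for general $W$.
\end{remark}

\section{Applications}

We first note that $\cZ$ can often be replaced by a smaller algebra. Suppose that all $c_i$ are exact, and let $\Omega_0\to\Omega$ be a quasi-isomorphism of dg algebras, with $\Omega_0$ in degrees $0,\dots,n$. Let $I_0$ be the kernel of $\Omega\otimes\Omega_0\to\Omega$. Then $I_0\to I$ is a homotopy equivalence of dg $\Omega$-modules. So the restriction $\cZ\to C^*_\Omega(I_0\otimes\fl)$ is a homotopy equivalence on each quotient of the weight filtration, and we may use $C^*_\Omega(I_0\otimes\fl)$ in place of $\cZ$ in Theorem \ref{thmB}.

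\subsection{Varieties with uniformizing parameters}

Here the tangent bundle is trivial, and the modules $S\otimes W$ are defined for all finite-dimensional $\L_+$-modules $W$, rational or not. The decomposition of jets and the map $\ast$ of \cite[Sections 5 and 6]{BD} identify $C^*_\GF(V,S\otimes W)$ with the dg $\Omega$-module $(\Omega\otimes_AS)\otimes\varinjlim_rC^*(\L_+/\L_{\geq r},W)$. The second factor computes $H^*(\L_+,W)$. Theorem \ref{thmB} gives the following.

\begin{corollary}
If $X$ has uniformizing parameters, then for every $D$-module $S$ and every finite-dimensional $\L_+$-module $W$,
\[
H^*(V,S\otimes W)\cong H^*\big(C^*_\Omega(I\otimes\fl)\otimes_AS\big)\otimes H^*(\L_+,W).
\]
\end{corollary}

The cochains of $I\otimes\fl$ with no arguments give the direct summand computed in \cite{BD}.

\subsection{Tori and affine algebraic groups}

Let $X$ be a connected affine algebraic group. Its tangent bundle is trivial, and by Hopf's theorem $H^*_\DR(X)$ is an exterior algebra on the classes of closed forms $a_1,\dots,a_r$ of odd degree. Take $\Omega_0=\Lambda(a_1,\dots,a_r)$. The cocycles $1\otimes a_i-a_i\otimes1$ freely generate $\Omega\otimes\Omega_0$ over $\Omega$. Hence $I_0\cong\Omega\otimes H^{>0}_\DR(X)$, compatibly with products.

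\begin{corollary}
For a connected affine algebraic group $X$ and a differentiable $AV$-module $M$,
\[
H^*(V,M)\cong H^*_\GF(V,M)\otimes H^*\big(H^{>0}_\DR(X)\otimes\fl,\k\big).
\]
In particular, on the $n$-dimensional torus, for every finite-dimensional $\L_+$-module $W$,
\[
H^*(V,A\otimes W)\cong\Lambda^*(\k^n)\otimes H^*(\L_+,W)\otimes H^*\big(\Lambda^{>0}(\k^n)\otimes\fl,\k\big).
\]
\end{corollary}

For the torus and $M=A$ we have $\ell=n$ and $q=0$. So the two theories differ in degree $n+1$, by a space of dimension $\nu_n$.

\subsection{Krichever-Novikov algebras of arbitrary genus}

Let $X$ be a smooth projective curve of genus $g$ with $m+1\geq1$ points removed, so that $\dim H^1_\DR(X)=2g+m$. Here $c_1=0$, the space $\sH$ is spanned by $h_1\tilde c_1$, and $\fl$ is one-dimensional and abelian. Thus $d_1=0$, and $\cZ$ is homotopy equivalent to $\Omega\otimes\Sym U$, with $U$ in degree $2$.

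\begin{corollary}
For every differentiable $AV$-module $M$ on such a curve,
\[
H^*(V,M)\cong H^*_\GF(V,M)\otimes\k[y_1,\dots,y_{2g+m}],\qquad\deg y_i=2 .
\]
For $M=(\Omega^1)^{\otimes\lambda}$ with $\lambda\in\mathbb{Z}$, the cohomology vanishes unless $\lambda=(3r^2\pm r)/2$ for an integer $r\geq0$, in which case its Poincar\'e series is
\[
\frac{t^r(1+t)\big(1+(2g+m)t\big)}{(1-t^2)^{2g+m}} .
\]
\end{corollary}

The second statement uses Theorem \ref{thmA} and Goncharova's theorem (see \cite[Section 2.3]{Fuks}): for $n=1$ and $r\geq1$, the space $H_r(\fn,\k)$ is two-dimensional, and the Euler field acts on it with eigenvalues $(3r^2\pm r)/2$. For holomorphic vector fields and continuous cochains, compare \cite{Kawazumi}.

\subsection{Two surfaces}

Let $X$ be the complement of a smooth curve of bidegree $(1,2)$ in $\mathbb{P}^1\times\mathbb{P}^1$. The curve is ample, so $X$ is affine. By the Gysin sequence, the kernel of $H^2_\DR(\mathbb{P}^1\times\mathbb{P}^1)\to H^2_\DR(X)$ is spanned by the class of the curve. The first Chern class has bidegree $(2,2)$, so it is non-zero on $X$. By Theorem \ref{thmA}, formula \eqref{BDformula} fails on this surface, already for the module $A$.

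The second example shows that the tensor product in Theorem \ref{thmB} has to be taken over $\Omega$. Let $X$ be the quadric $x^2+y^2+z^2=1$. Its invariant volume form $a$ spans $H^{>0}_\DR(X)$, and its Chern classes vanish. Take $\Omega_0=\k\oplus\k a$. Then $I_0$ is free over $\Omega$ on $\delta=1\otimes a-a\otimes1$, and $\delta^2=-2a\delta$. So $\cZ$ may be replaced by $\Omega\otimes\Sym U$ with the differential $d_\DR-2a\,d_\fl$, where $U$ is $\Pi$ with degrees lowered by $2$, and $d_\fl\neq0$ is the differential of $C^*(\fl)$.

Let $S$ be the module of delta-functions at a point. The product of $a$ with the delta-function spans a quasi-isomorphic dg submodule of $\Omega\otimes_AS$, on which $a$ acts by zero. Hence $H^*(V,S)\cong H^*_\GF(V,S)\otimes\Sym U$. On the other hand, $a\,d_\fl$ is non-zero on $H^*_\DR(X)\otimes\Sym U$, so $H^*(V,A)$ has smaller dimension than $H^*_\GF(V,A)\otimes\Sym U$ in some degree. Therefore, on this surface, no graded vector space $K$ satisfies $H^*(V,M)\cong H^*_\GF(V,M)\otimes K$ for all differentiable $M$.

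\end{document}
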